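\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=15.6cm,height=23.4cm,centering]{geometry}
\usepackage{booktabs,array,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Het}{\mathrm{Het}}
\newcommand{\Tr}{\mathrm{Tr}}

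\title{A Connecting Theorem for the Simple Modes\\ of Kirchhoff Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi and Gobbino recently built a smooth positive Kirchhoff coefficient whose two simple modes are joined by a transverse heteroclinic orbit. Their coefficient has a special shape, and the two frequencies must be close to each other.

We determine, for every frequency ratio and every energy, the uniform closure of the set of coefficients with such a connection. The only obstruction is linear. Both simple modes have to be hyperbolic, and whenever they are, a transverse connection is created by a smooth perturbation that is arbitrarily small in $C^{0,\beta}$, $\beta<1/6$. An example shows that the perturbation cannot be omitted, and cannot be made small in $C^\infty$.

It follows that transverse connections exist for all pairs of distinct frequencies, that they occur arbitrarily close in $L^p$, $p<\infty$, to any given coefficient, and that a single coefficient can serve all frequency ratios.
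\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Fix $\nu>1$, and let $\cM$ be the set of $C^\infty$ functions $m$ on $[0,\infty)$ with $\inf m>0$. Solutions of a Kirchhoff equation with only two Fourier components obey
\begin{equation}\label{eq:system}
\begin{cases}
x''+m(x^2+\nu y^2)\,x=0,\\
y''+\nu\, m(x^2+\nu y^2)\,y=0.
\end{cases}
\end{equation}
Put $R=(x,y)$, $V=R'$, $D_\nu=\operatorname{diag}(1,\nu)$, $s=x^2+\nu y^2$, and let $M$ be the primitive of $m$ vanishing at zero. For $E>0$ the flow preserves the three-sphere
\[
\Sigma=\{(R,V):|V|^2+M(s)=E\},
\]
on which $s$ ranges over $[0,s_*]$, where $M(s_*)=E$. This surface carries one periodic orbit on each coordinate axis. These are the simple modes $\Gamma_x$ and $\Gamma_y$. Hyperbolicity and transversality are always understood inside $\Sigma$.

We compare three subsets of $\cM$. We write $m\in\Hyp(\nu,E)$ if both simple modes are hyperbolic. We write $m\in\Het(\nu,E)$ if some solution on $\Sigma$ satisfies, with positive constants $A_0,B_0$,
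\begin{equation}\label{eq:decay}
\begin{aligned}
|y'(t)|^2+\nu|y(t)|^2&\le B_0e^{-A_0|t|}&&(t\le0),\\
|x'(t)|^2+|x(t)|^2&\le B_0e^{-A_0t}&&(t\ge0).
\end{aligned}
\end{equation}
Finally, $m\in\Tr(\nu,E)$ if both modes are hyperbolic and $W^u(\Gamma_x)$ meets $W^s(\Gamma_y)$ transversally along some orbit. Such an orbit satisfies \eqref{eq:decay} by the stable manifold theorem, and its time reversal is a transverse connection from $\Gamma_y$ to $\Gamma_x$.

Unstable simple modes were found in \cite{CW,GGunstable}. Ghisi and Gobbino showed in \cite{GGroad} that \eqref{eq:decay} leads to blow-up for a forced Kirchhoff equation. In \cite{GGbill} they proved that $\Tr(\nu,1/2)$ is nonempty when $\nu-1$ is sufficiently small, using a coefficient with two sharp peaks that imitates a nearly circular refracting billiard. Our main result requires no closeness to a solvable model.

\begin{theorem}[Connecting theorem]\label{thm:main}
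Let $\nu>1$ and $E>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Tr(\nu,E)\subseteq\Het(\nu,E)\subseteq\Hyp(\nu,E)$.
\item For every $m_0\in\Hyp(\nu,E)$, every $\beta\in(0,1/6)$ and every $\eps>0$ there is $m\in\Tr(\nu,E)$ such that $m-m_0$ is supported in $[0,s_*+1]$ and
\[
\|m-m_0\|_{C^{0,\beta}}<\eps .
\]
\end{enumerate}
In particular, the three sets have the same closure for the uniform distance.
\end{theorem}

Membership in $\Hyp(\nu,E)$ is decided by a scalar Hill equation. A linear computation therefore gives connections in the whole range of frequencies.

\begin{theorem}[All frequency ratios]\label{thm:all}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\nu>1$, $E>0$, $m_0\in\cM$, $1\le p<\infty$ and $\eps>0$. There is $m\in\Tr(\nu,E)$ such that $m-m_0$ has compact support and $\|m-m_0\|_{L^p}<\eps$.
\item There is a smooth $m\ge1$ such that, for every $\nu>1$, one has $m\in\Tr(\nu,E)$ for arbitrarily large values of $E$. Such coefficients are residual in $\{m\ge1\}$ for the $C^\infty_{\rm loc}$ topology.
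\end{enumerate}
\end{theorem}

The choice $m_0\equiv1$ gives a smooth, bounded, uniformly positive coefficient, as in \cite{GGbill}, for each $\nu>1$. One may also start from Kirchhoff's law $m_0(s)=1+s$. The next statement shows that $p=\infty$ is not allowed, and that the closure operation in Theorem~\ref{thm:main} is needed.

\begin{theorem}[Two obstructions]\label{thm:no}
Let $\nu>1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m_0\in\cM$ is nondecreasing and $E>0$, then $m_0$ is at positive uniform distance from $\Het(\nu,E)$.
\item For a suitable $E>0$, the set $\Hyp(\nu,E)\setminus\Het(\nu,E)$ has nonempty interior in $\cM$ for the $C^\infty_{\rm loc}$ topology.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is related to the connecting lemmas for pseudo-orbits \cite{BC,ABC,BFRV}, and the use of Poincar\'e recurrence to produce pseudo-orbits is taken from that theory. Those lemmas perturb a system in small boxes of phase space. Here we may change only a function of the single variable $s$, so a perturbation acts again each time the orbit passes through the same level. For the same reason the genericity theorems for potentials \cite{Ol,CM,Be} do not apply, although we follow their scheme. The kicks that steer our orbit are in the spirit of the anti-integrable limit \cite{AA}, and the last step is a stretching of paths as in \cite{PZ}. Theorem~\ref{thm:no}(ii) rests on Pokhozhaev's first integral \cite{Po}; see \cite{BHMP} for recent work on his equation.

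\subsection*{Plan of the proof}
We add to the coefficient a comb of narrow teeth. An orbit that crosses a tooth with nonzero speed is hardly affected. An orbit for which $s(t)$ turns around inside a tooth receives a kick, and the kick depends sharply on the position of the turning point. Up to a small correction of the exponents, the scales are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
Quantity & Size & Role\\
\midrule
Spacing of the teeth & $\delta$ & unit of displacement\\
Width of a tooth & $\ell\approx\delta^{3/2}$ & easy to avoid\\
Height of a tooth in $m$ & $a\approx\delta^{1/4}$ & size of the perturbation\\
Available kick & $a\sqrt\ell\gg\delta$ & enough to aim at another tooth\\
\bottomrule
\end{tabular}
\end{center}
Section~\ref{sec:turning} describes the turning points. Section~\ref{sec:generic} puts them in general position by a preliminary smooth perturbation. Section~\ref{sec:chain} joins the two modes by a chain of orbit segments with tiny gaps. Section~\ref{sec:comb} analyzes the comb, and Section~\ref{sec:shadow} turns the chain into an orbit. Theorems~\ref{thm:all} and~\ref{thm:no} are proved in Section~\ref{sec:hill}, and Section~\ref{sec:road} records the consequence for forced equations. The letters $c,C,\gamma$ denote positive constants that may change from line to line.

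\section{Turning points of the elastic variable}\label{sec:turning}

We write $z=(R,V)$, we call $X$ the vector field of \eqref{eq:system}, and we set $Y(z)=(0,-D_\nu R)$. Adding a function $f(s)$ to $m$ adds $f(s)Y$ to $X$. Along an orbit we abbreviate $s(z(t))$ to $s(t)$.

\subsection{Symmetries}
The reflections in the two axes and the map $V\mapsto-V$ generate eight symmetries, four of which reverse time. Points or arcs related by a symmetry are called \emph{equivalent}. The fixed points of the reversing symmetries form four circles in $\Sigma$,
\[
\{R=0\},\qquad\{V=0\},\qquad\{y=x'=0\},\qquad\{x=y'=0\},
\]
to which $X$ is nowhere tangent. Let $\cF$ be their union.

A non-axial orbit segment is \emph{simple} if distinct interior times give inequivalent points. If the points of an orbit at two different times are related by a time-preserving symmetry, the orbit is periodic. If they are related by a reversing one, the orbit meets $\cF$ halfway between them. Hence a non-axial orbit is of one of the following kinds:
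\begin{itemize}
\item nonperiodic, disjoint from $\cF$, and simple;
\item nonperiodic, and made of two equivalent simple halves that meet on $\cF$;
\item periodic, disjoint from $\cF$, and made of copies of a simple segment whose ends are related by a time-preserving symmetry;
\item periodic, and made of copies of a simple segment with both ends on $\cF$.
\end{itemize}
An orbit is \emph{radial} if it contains a segment along which $s$ increases monotonically from $0$ to $s_*$. Radial orbits are periodic, and the simple modes are among them.

\subsection{Critical times have finite order}
A time $t$ is \emph{critical} if $s'(t)=0$. It is \emph{nondegenerate} if also $s''(t)\ne0$, and \emph{interior} if $0<s(t)<s_*$. Critical times that are not interior are nondegenerate.

\begin{lemma}\label{lem:order}
There are $c_0,C>0$ such that the following holds along every orbit on $\Sigma$.
\begin{enumerate}[label=\textup{(\alph*)}]
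\item A local extremum of $s(t)$ is nondegenerate unless it occurs on $\cF$.
\item For $0<u\le c_0$, the components of $\{t:|s'(t)|\le u\}$ have length at most $Cu^{1/3}$, and at most $C$ of them meet a given unit interval. A unit interval contains at most $C$ times with $|s'|\le c_0$ and $s's''=0$.
\item The function $s(t)$ is not monotone on any interval of length $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_1=x^2$ and $s_2=\nu y^2$. Where $s'=s''=0$, the first two time derivatives of $m(s(t))$ vanish, and differentiating \eqref{eq:system} gives
\[
s'''=-4m\,(s_1'+\nu s_2'),\qquad s^{(4)}=-4m\,(s_1''+\nu s_2'').
\]
Since $\nu\ne1$, the further condition $s'''=0$ forces $xx'=yy'=0$, which means $z\in\cF$. This proves (a). If also $s^{(4)}=0$, then $s_1''=s_2''=0$, that is, $x'^2=mx^2$ and $y'^2=\nu my^2$. Then $z=0$, which is impossible on $\Sigma$.

By compactness, on each time interval of a fixed small length one of the first four derivatives of $s$ is bounded away from zero. Rolle's theorem and the usual sublevel estimate give (b). By (b), the integral of $|s'|$ over a unit interval is bounded below, and (c) follows because $s$ is bounded.
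\end{proof}

\subsection{The direction of a kick}
Let $N_z$ be the orthogonal complement of $X(z)$ in $T_z\Sigma$, identified with $T_z\Sigma/\R X(z)$. The linearized flow acts on these planes, and we call its orbits \emph{Jacobi fields}. It preserves the symplectic form, which on $N_z$ is the Euclidean area.

Let $\cS=\{z\in\Sigma:D_\nu R\cdot V=0\}$ be the set where $s'=0$. We define a line $K_z\subset N_z$ for each $z\in\cS$. If $0<s<s_*$, the differential $ds$ is a nonzero linear form on $N_z$, and $K_z$ is its kernel. It is spanned by the projection of $Y(z)$. If $s=0$ or $s=s_*$, then $K_z$ is given by the tangent to the circle $\{R=0\}$ or $\{V=0\}$.

This line field is continuous. Indeed, put
\begin{gather*}
g(\theta)=1+(\nu-1)\sin^2\theta,\\
\mathbf n(\theta)=\frac{(\cos\theta,\sqrt\nu\sin\theta)}{\sqrt g},\qquad
\mathbf t(\theta)=\frac{(-\sqrt\nu\sin\theta,\cos\theta)}{\sqrt g}.
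\end{gather*}
Near the two circles, $\cS$ is transverse to the flow and is parametrized by $R=r_1(\cos\theta,\sin\theta/\sqrt\nu)$, $V=r_2\mathbf t(\theta)$, with real $r_1,r_2$ satisfying $r_2^2+M(r_1^2)=E$. There $K$ is spanned by $\partial_\theta$.

Two different critical times of an orbit are \emph{conjugate} if a nonzero Jacobi field lies in $K$ at both. A critical time is \emph{free} if it is conjugate to no other one. Thus a kick at a free critical time moves all later interior critical values.

\begin{lemma}\label{lem:radial}
On a hyperbolic radial orbit without interior critical times, all critical times are free, and $K$ is transverse to the stable and unstable directions.
\end{lemma}

\begin{proof}
At a critical time, $K$ is the fixed line of a reversing symmetry. This symmetry exchanges the stable and unstable directions, so $K$ is neither of them. A Jacobi field lying in $K$ at two critical times is symmetric about both, hence bounded, hence zero.
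\end{proof}

\section{Generic coefficients}\label{sec:generic}

Fix $\nu$, $E$ and $s_*$. Let $\cP$ be the set of $M\in C^\infty([0,s_*])$ with $M(0)=0$, $M(s_*)=E$ and $M'>0$ for which both simple modes are hyperbolic. It is a Baire space for the $C^\infty$ topology. Its nowhere analytic elements are residual, because a bound $|M^{(k)}|\le C^{k+1}k!$ for all $k$ on a given interval defines a closed nowhere dense set.

We show that, for such $M$, the passages of an orbit through one level can be perturbed independently of each other. The principle is akin to the nonsingularity of generic controls \cite{So}.

\subsection{The level as independent variable}
Write $R=e^\rho(\cos\theta,\sin\theta/\sqrt\nu)$, so that $s=e^{2\rho}$, and set
\[
\kappa(\rho)=s\,(E-M(s)),\qquad q=e^\rho\,V\cdot\mathbf t,\qquad
w=e^\rho\,V\cdot\mathbf n=\pm\sqrt{\kappa-q^2}.
\]
A \emph{crossing} is an orbit arc on which $s'\ne0$, parametrized by $\rho$ in a compact interval $I$. The force is parallel to $\mathbf n$, and $d\mathbf t/d\theta=-\sqrt\nu\,\mathbf n/g$. Hence on a crossing
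\begin{equation}\label{eq:rho}
\frac{d\theta}{d\rho}=\frac{\sqrt\nu\,q}{g\,w}+\frac{g'}{2g},
\qquad
\frac{dq}{d\rho}=\Bigl(1-\frac\nu{g^2}\Bigr)q-\frac{\sqrt\nu\,g'}{2g^2}\,w .
\end{equation}
In the variables $(\theta,p)$, with $p=q\sqrt{g/\nu}$, this system has the Hamiltonian $-w/\sqrt g+g'p/(2g)$. The coefficient enters only through the value of $\kappa$. The derivative of the Hamiltonian with respect to $\kappa$ is
\begin{equation}\label{eq:h}
h(\theta,q,\kappa)=\mp\tfrac12\,g(\theta)^{-1/2}(\kappa-q^2)^{-1/2}.
\end{equation}

\begin{lemma}[Freezing the state]\label{lem:freeze}
Let $\kappa(\rho)$ be smooth and nowhere analytic. Let $\xi(\rho)$ take values in a Banach space and satisfy
\[
\frac{d\xi}{d\rho}=G(\xi,\kappa(\rho)),\qquad F(\xi(\rho),\kappa(\rho))=0
\]
on an interval, where $G$ and the scalar function $F$ are real analytic. Then, for every $\rho$, the function $F(\xi(\rho),\cdot)$ vanishes identically near $\kappa(\rho)$.
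\end{lemma}

\begin{proof}
Suppose that $\partial_\kappa F\ne0$ at some point of the curve. Nearby, $\kappa(\rho)$ is an analytic function of $\xi(\rho)$. Then $\xi$ solves an autonomous analytic equation, so $\xi$ and $\kappa$ are analytic there, a contradiction. Thus $\partial_\kappa F$ satisfies the same hypothesis as $F$. By induction all $\kappa$-derivatives of $F$ vanish along the curve.
\end{proof}

\begin{lemma}\label{lem:q}
Let $M$ be nowhere analytic. For non-axial crossings the following holds on every subinterval of $I$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The product $q\,g'(\theta)$ does not vanish identically.
\item The $q$-component of a nonzero solution of the linearization of \eqref{eq:rho} does not vanish identically.
\item Two crossings with $q_1^2\equiv q_2^2$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q$ vanishes on an interval, so does $g'(\theta)$, by \eqref{eq:rho}. If $g'(\theta)$ vanishes on an interval, the orbit is axial. This gives (a).

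If (b) fails, the $\theta$-component of the solution is nonzero, and the linearized second equation gives
\[
2\nu g^{-3}g'q-\tfrac12\sqrt\nu\,(g'/g^2)'\,w\equiv0.
\]
By Lemma~\ref{lem:freeze} we may vary $\kappa$, and hence $w$, while keeping $(\theta,q)$ fixed. So $g'q\equiv0$, against (a).

For (c), after applying symmetries and shrinking the interval we have $q_1=q_2\ne0$ and $w_1=w_2$. We equate the two expressions for $dq/d\rho$ and apply Lemma~\ref{lem:freeze} to $\xi=(\theta_1,q_1,\theta_2,q_2)$. The terms with and without $w$ must agree separately, so $g$ and $g'$ take the same values at $\theta_1$ and $\theta_2$. Thus $\theta_1=\theta_2$ modulo $\pi$.
\end{proof}

\subsection{Separating the crossings}

\begin{proposition}[Independent perturbations]\label{prop:independent}
Let $M$ be nowhere analytic and $k\ge0$. Consider finitely many non-axial, pairwise inequivalent crossings over $I$, and the area-preserving transition maps of \eqref{eq:rho} along them. The first variations of the $k$-jets of these maps, values included, can be prescribed arbitrarily and independently by a smooth variation of $\kappa$ supported in the interior of $I$.
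\end{proposition}

\begin{proof}
Let $\Phi^i_\rho$ be the flow of \eqref{eq:rho} near the $i$th crossing, starting from one end of $I$. A variation $f$ of $\kappa$ composes the transition map, to first order, with the Hamiltonian vector field of
\[
\int_I h\bigl(\Phi^i_\rho(\cdot),\kappa(\rho)\bigr)f(\rho)\,d\rho .
\]
If the statement fails, there are linear functionals $\Lambda_i$ on $(k+1)$-jets of functions, vanishing on constants and not all zero, such that
\begin{equation}\label{eq:relation}
\sum_i\Lambda_i\bigl[h(\Phi^i_\rho(\cdot),\kappa)\bigr]=0
\end{equation}
for all $\rho\in I$ and $\kappa=\kappa(\rho)$. The jets of the maps $\Phi^i_\rho$ solve an analytic system with parameter $\kappa(\rho)$. By Lemma~\ref{lem:freeze}, \eqref{eq:relation} holds for all $\kappa$ near $\kappa(\rho)$.

Suppose that $\Lambda_i\ne0$ has order $d\ge1$ and principal symbol $S$, a nonzero homogeneous polynomial of degree $d$. By \eqref{eq:h}, the $i$th term of \eqref{eq:relation} is a combination of the functions $(\kappa-q_i^2)^{-1/2-j}$ with $0\le j\le d$. The coefficient for $j=d$ is a nonzero multiple of $q_i^d\,S\bigl(\nabla(q\circ\Phi^i_\rho)\bigr)$.

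By Lemma~\ref{lem:q}, the numbers $q_i(\rho)^2$ are nonzero and distinct for a dense set of $\rho$. For these $\rho$ all the functions of $\kappa$ just listed are linearly independent. Hence $S(\nabla(q\circ\Phi^i_\rho))=0$ on $I$. The gradient is nonzero and continuous in $\rho$, and $S$ vanishes on finitely many lines. So the gradient stays on one line. A vector orthogonal to that line contradicts Lemma~\ref{lem:q}(b).
\end{proof}

We use this as follows. Take a compact simple segment and any subarc of it. Choose an interval of levels, crossed by the subarc, that avoids the critical values and the end values of $s$ on the segment. The crossings of this interval are pairwise inequivalent. Therefore we can \emph{insert} an arbitrary infinitesimal area-preserving jet on the subarc, with no first-order effect on the rest of the segment and no change of $M$ near the critical values.

\begin{lemma}[Unfolding a tangency]\label{lem:melnikov}
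Let $M\in\cP$ be nowhere analytic, and suppose that $W^u(\Gamma_x)$ and $W^s(\Gamma_y)$ are tangent along an orbit. Then some variation of $M$ separates the two manifolds at first order along that orbit.
\end{lemma}

\begin{proof}
The orbit is simple, because its two limit sets are different and each is invariant under the symmetries. Its critical values accumulate only at $0$ and $s_*$. Choose $I$ avoiding them, and let $\xi_i=(\theta_i,q_i)$, $i\ge1$, be all its crossings over $I$. Then $q_i\to0$ uniformly. The common tangent gives a Jacobi field that decays exponentially at both ends, and thus a summable family of nonzero linearized solutions $J_i$. By Melnikov's formula, the first variation of the distance between the manifolds is a nonzero multiple of $\int_IF f\,d\rho$, where
\[
F=\sum_i\pm\, d_\xi h(\xi_i,\kappa)[J_i]
=\sum_i\Bigl(a_i(\kappa-q_i^2)^{-1/2}+a_i'(\kappa-q_i^2)^{-3/2}\Bigr)
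\]
and $a_i'$ is a nonzero multiple of $q_i\,dq(J_i)$.

Suppose that $F$ vanishes along $I$. We apply Lemma~\ref{lem:freeze} to $((\xi_i),(J_i))\in\ell^\infty\times\ell^1$; the equations are analytic because $\kappa-q_i^2$ is uniformly positive. For each $\rho$, the series vanishes near $\kappa(\rho)$, and hence for all $\kappa$ in the upper half-plane. By Lemma~\ref{lem:q} and Baire's theorem, for a dense set of $\rho$ the number $q_1^2$ is nonzero and isolated from the other $q_i^2$. Letting $\kappa\to q_1^2$ gives $a_1'=0$. So $dq(J_1)\equiv0$, against Lemma~\ref{lem:q}(b).
\end{proof}

\subsection{General position}

\begin{proposition}\label{prop:generic}
For $M$ in a residual subset of $\cP$ the following holds.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item On a nonperiodic orbit, all critical times but at most five are free and lie outside $\cF$.
\item On a non-axial periodic orbit, all critical times are free and nondegenerate.
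\item There are finitely many radial orbits. Each is either hyperbolic or stable, in the sense that it has arbitrarily small invariant open neighbourhoods.
\item Every orbit from $\Gamma_x$ to $\Gamma_y$ is a transverse connection.
\end{enumerate}
\end{proposition}

\begin{proof}
We identify the surfaces $\Sigma$ for different $M$ by rescaling $V$, and use Sard's theorem in the following form. Let $\Xi(M,\xi)=0$ be a system of $j$ equations in $d$ unknowns $\xi$, smooth along finite-dimensional families and with derivatives continuous in $M$. If $\partial_M\Xi$ is onto at $(M_1,\xi_1)$, finitely many directions suffice for this, also at nearby pairs. Hence, for an open dense set of $M$ near $M_1$, zero is a regular value of $\Xi(M,\cdot)$ on a fixed compact neighbourhood of $\xi_1$. If $j>d$, there are no solutions there.

Each unwanted configuration below solves such a system, of one of countably many types. By the Lindel\"of property it is enough to check surjectivity at the configurations that occur for nowhere analytic $M_1$. A critical time is a simple zero of one of $s',s'',s'''$, and we continue it as such. The line field $K$ is extended smoothly off $\cS$.

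\emph{Proof of \textup{(G1)}.} Take $k$ critical times in the interior of a simple segment, and transport their lines to its initial point, obtaining $K_1,\dots,K_k$. Insert linear maps, which leave the orbit fixed, just before each of these times. This shows that $M\mapsto(K_1,\dots,K_k)$ is a submersion into $(\R\mathbb P^1)^k$.

Suppose that the orbit misses $\cF$ and has five critical times that are not free. Adding their partners we get $k\ge5$ times, each conjugate to another one in the list. These are at least $k/2>2$ independent equations, whereas orbits depend on two unknowns.

Suppose that the orbit meets $\cF$ at time zero, and let $\mathsf r$ be the reflection induced on $N_{z(0)}$. If three positive critical times are not free, we get $k\ge3$ positive times, each satisfying a relation $K_i=K_j$ or $K_i=\mathsf rK_j$ with $j\ne i$, or $K_i=\mathsf rK_i$. The last relation includes conjugacy to time zero. Join $i$ to $j$ when one of the first two relations holds. A spanning forest of this graph, together with the last relation at its isolated vertices, gives at least $k/2>1$ independent equations in one unknown. So generically the exceptions are time zero and at most two times on each side.

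\emph{Proof of \textup{(G2)}.} Periodicity is expressed by two equations in two unknowns or, for an orbit that meets $\cF$, by one equation in one unknown. Inserting translations makes these equations submersive. We check that each unwanted property adds an independent equation.

If two critical times are conjugate, insert an infinitesimal rotation on a subarc that has a copy between them. The orbit does not move. All copies of the insertion turn lines in the same sense, since a reversing symmetry reverses both time and orientation. Thus the conjugacy is broken at first order.

If a degenerate critical time lies outside $\cF$, we may take it in the interior of the simple segment. Insert a translation just before it and the compensating one just after it, so as to displace the critical point in the direction $Y$. The derivative of $s'=2D_\nu R\cdot V$ in that direction is $-2|D_\nu R|^2\ne0$.

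On $\{y=x'=0\}$ and $\{x=y'=0\}$, the equation $s''=0$ reads $m/(E-M)=\nu^{\pm1}/s$. For an open dense set of $M$ its roots are simple, as one sees by replacing $E-M$ with $(E-M)e^{\eps s}$ and using Sard's theorem. These circles then contain finitely many degenerate points. The return of one of them to $\cF$ is one submersive equation with no unknowns.

\emph{Proof of \textup{(G3)}.} Monotone segments have bounded duration, so the starting points of radial segments form a closed subset of $\{R=0\}$. Each of them is isolated, because the two ends of the segment are not conjugate, by (G2) or Lemma~\ref{lem:radial}. Hence they are finite in number.

For a non-axial radial orbit, let $P$ be the transition map between the parts of $\cS$ near the two ends, in symplectic charts where the reversing symmetries $\mathsf r_0,\mathsf r_1$ are linear. Modulo $z\mapsto-z$ the return map is $F=\mathsf r_0P^{-1}\mathsf r_1P$. Call the $3$-jet of $P$ good if $F$ is hyperbolic, or is elliptic with no resonance up to order four and with nonzero first Birkhoff coefficient. In the second case the orbit is stable by Moser's theorem \cite{Mo}.

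Good jets are dense. Indeed, in eigenbases of the reflections the trace of $DF$ is $2+4P_{12}P_{21}$, where $P_{ij}$ are the entries of $DP$, and this is a nonconstant function. In the elliptic case let $Q$ be a positive quadratic form preserved by $DF$; it is invariant under $\mathsf r_0$. If $\psi$ is a small time map of the Hamiltonian $Q^2$, replacing $P$ by $P\psi$ replaces $F$ by $\psi F\psi$ and changes the Birkhoff coefficient. The remaining jets therefore form a semialgebraic set of positive codimension. Since we can insert arbitrary $3$-jets, each stratum of this set adds an independent equation.

\emph{Proof of \textup{(G4)}.} Take for $\Xi$ the signed distance between the two invariant curves in a section, so that $j=d=1$, and use Lemma~\ref{lem:melnikov}.
\end{proof}

\section{A chain of segments between the two modes}\label{sec:chain}

Until the end of Section~\ref{sec:shadow} we fix $M\in\cP$ satisfying (G1)--(G3).

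\subsection{Gates and legs}

\begin{lemma}\label{lem:gate}
There is $L\ge1$ such that every non-radial orbit has a free, nondegenerate, interior critical time in every open interval of length $L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}(c), a long enough interval contains twelve consecutive local extrema of $s$. By (G1), (G2) and Lemma~\ref{lem:order}(a), two consecutive ones are free and nondegenerate. If neither were interior, the orbit would be radial.
\end{proof}

Choose non-axial points $z_-\in W^u(\Gamma_x)$ and $z_+\in W^s(\Gamma_y)$. Since the radial orbits are finitely many circles, a path in $\Sigma$ joins $z_-$ to $z_+$ and avoids them. Let $U_{\rm st}$ be an invariant open neighbourhood of the stable radial orbits whose closure misses the path. Let $Z$ be the union of the hyperbolic radial orbits. By (G2) they have no interior critical times.

\begin{lemma}\label{lem:U}
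There is a compact neighbourhood $U$ of $Z$, disjoint from the path, such that the following statements and their time reversals hold for orbit segments $z:[t_-,t_+]\to U$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\operatorname{dist}(z(t),Z)\le Ce^{-\gamma\min\{t-t_-,\,t_+-t\}}$.
\item If a nonzero Jacobi field $u$ lies in $K$ at a critical time $t_0$, it makes an angle at least $c$ with $K$ at all later critical times, and
\begin{equation}\label{eq:growth}
|u(t')|\ge c\,e^{\gamma(t'-t)}|u(t)|\qquad(t_0\le t\le t').
\end{equation}
\item If $t_+=\infty$, the segment is not contained in $Z$, and $J\ne0$ is a decaying Jacobi field, then the values of $ds(J)$ at the critical times are nonzero and pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is the standard estimate near a hyperbolic periodic orbit. By Lemma~\ref{lem:radial}, for small $U$ the field $u$ enters within a bounded time a narrow invariant unstable cone, which is disjoint from $K$. Before that time the angle bound follows from the same lemma by continuity. This proves (b).

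For (c), work modulo $z\mapsto-z$. The local stable manifold meets $\cS$ in two curves transverse to $K$, one made of minima of $s$ and one of maxima. Parametrize the first by a coordinate $\xi$ in which the return map is $\xi\mapsto\lambda\xi$, with $0<|\lambda|<1$, and transport this coordinate to the second. Then $s=c_1\xi^2+O(\xi^3)$ on the first curve and $s=s_*-c_2\xi^2+O(\xi^3)$ on the second, with $c_1,c_2>0$. Up to a common factor, the values of $ds(J)$ are
\[
2c_1\lambda^{2j}\xi\,(1+O(\xi))\qquad\text{and}\qquad-2c_2\lambda^{2j}\xi\,(1+O(\xi)),\qquad j\ge0 .
\]
They are nonzero and distinct when $U$ is small.
\end{proof}

Let $U_0$ be an open neighbourhood of $Z$ whose orbits stay in $U$ for $|t|\le4L$. The compact set $\cK=\Sigma\setminus(U_0\cup U_{\rm st})$ meets no radial orbit. For each of its points, Lemma~\ref{lem:gate} provides a critical time in $(0,L)$. This time continues smoothly on a compact neighbourhood of the point. If the neighbourhood is small, the continuation is not conjugate to any critical time within distance $5L$, because $K$ is continuous.

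Cover $\cK$ by the interiors of finitely many such neighbourhoods. The resulting critical points form a compact set $\cG\subset\cS$, whose elements we call \emph{gates}. There are $\sigma>0$ and $\tau_0\in(0,1/3)$ such that every orbit with $z(0)\in\cG$ satisfies
\begin{equation}\label{eq:gate}
2\sigma\le s(0)\le s_*-2\sigma,\qquad |s''(t)|\ge c\quad\text{for }|t|\le\tau_0 .
\end{equation}
A \emph{leg} is an orbit segment $z:[t_-,t_+]\to\Sigma$ of duration at least one, whose finite ends are gates, and which either has duration at most $4L$ or is contained in $U$. In the second case one of $t_\pm$ may be infinite.

\begin{proposition}[Chains of legs]\label{prop:chain}
For every $d>0$ there is a finite sequence of legs such that the first converges to $\Gamma_x$ in the past, the last converges to $\Gamma_y$ in the future, and each of the legs after the first starts within distance $d$ of the end of the preceding one.
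\end{proposition}

\begin{proof}
Subdivide finely the path from $z_-$ to $z_+$. By Poincar\'e recurrence, for each interior subdivision point there is an orbit piece of duration at least $6L$ that starts and ends as close to it as we wish. Put the backward orbit of $z_-$ before these pieces and the forward orbit of $z_+$ after them. All finite ends lie in $\cK$, and no piece meets $U_{\rm st}$.

On each piece mark times, including the ends, with consecutive differences in $[2L,3L]$. Finitely many marked points lie in $\cK$, and the others lie in $U_0$. To each marked point in $\cK$ attach a gate reached within time $L$, prolonging the piece if necessary. At the junction of two pieces use the same neighbourhood of the cover on both sides. The two gates are then $d$-close if the subdivision is fine enough.

Cut the pieces at the gates. A segment between the gates of two consecutive marked times has duration in $[L,4L]$. On any other segment, each time is within $4L$ of a visit to $U_0$, so the segment lies in $U$.
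\end{proof}

We have no control on the number of legs. All later estimates must therefore be uniform over the family of all legs.

\subsection{Linear data on a leg}
On a leg, let $u$ be a nonzero Jacobi field with $u(t_-)\in K$; if $t_-=-\infty$, let $u$ be tangent to the unstable manifold. By Lemma~\ref{lem:U} for legs in $U$, and by compactness for the others, $u$ satisfies \eqref{eq:growth} on the whole leg, and
\begin{equation}\label{eq:twist}
|ds(u(t_+))|\ge c\,|u(t_+)|\qquad\text{if }t_+<\infty .
\end{equation}
Put $J_+=u/ds(u(t_+))$, or $J_+=0$ if $t_+=\infty$. Define $J_-$ in the same way with time reversed. These fields are uniformly bounded, and $J_\pm$ decays exponentially away from $t_\pm$. At finite ends,
\[
ds(J_\pm(t_\pm))=1,\qquad ds(J_\pm(t_\mp))=0.
\]
For a constant $c_1\in(0,c_0]$, we call $\tau\in(t_-,t_+)$ a \emph{slow time} if
\[
s'(\tau)s''(\tau)=0,\qquad|s'(\tau)|\le c_1,\qquad \sigma/2\le s(\tau)\le s_*-\sigma/2 ,
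\]
and we then set $\alpha_\pm(\tau)=ds(J_\pm(\tau))$.

\begin{lemma}\label{lem:slow}
If $c_1$ is small enough, there are an integer $n_0$ and a compact set
\[
\mathcal A\subset\R^2\setminus\{(0,0),(1,0),(0,1)\}
\]
such that every leg has at most $n_0$ slow times, and $(\alpha_-,\alpha_+)\in\mathcal A$ at each of them.
\end{lemma}

\begin{proof}
On $Z$ we have $s'\ne0$ when $\sigma/2\le s\le s_*-\sigma/2$. Hence, by Lemma~\ref{lem:U}(a), for small $c_1$ the slow times are at bounded distance from a finite end of the leg. Lemma~\ref{lem:order}(b) bounds their number. By \eqref{eq:gate} their distance from the ends is at least $\tau_0$.

The pairs $(\alpha_-,\alpha_+)$ are bounded. If no choice of $c_1$ works, there is a sequence of legs and slow times with $s'(\tau)\to0$, along which the pair tends to one of the three excluded points. Suppose first that the durations are bounded. In the limit we find a leg with a critical time $\tau\in(t_-,t_+)$ at which $\alpha_-\alpha_+=0$. So $\tau$ is conjugate to an end, against the choice of the gates or Lemma~\ref{lem:U}(b).

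Otherwise we may assume that $\tau-t_-$ is bounded and $t_+-\tau\to\infty$, the other case being symmetric. Then $\alpha_+\to0$, and $J_-$ converges to a decaying field on a forward half-orbit in $U$. By Lemma~\ref{lem:U}(c), the limit of $\alpha_-$ is neither $0$ nor $1$.
\end{proof}

\section{The comb}\label{sec:comb}

\subsection{Placing the teeth}
We want to displace each leg so that its ends fall on teeth and its slow times do not. Equally spaced teeth could make this impossible. We take $n>12n_0$, algebraically independent numbers $b_1,\dots,b_n\in(0,1)$, and the pattern
\[
\cB=\{b_1,\dots,b_n\}+\Z .
\]

\begin{lemma}\label{lem:pattern}
There is $\mu>0$ such that, for every $(\alpha_-,\alpha_+)\in\mathcal A$ and every $\xi\in\R$, at most $3n$ pairs $(i,j)$ satisfy
$\operatorname{dist}(\alpha_-b_i+\alpha_+b_j+\xi,\cB)<\mu$.
\end{lemma}

\begin{proof}
Suppose that a map $b\mapsto\alpha b+\xi$, with $\alpha\ne0$, sends three distinct points $b_i,b_j,b_k$ to $b_{i'}+p_i$, $b_{j'}+p_j$, $b_{k'}+p_k$, where $p_i,p_j,p_k\in\Z$. Then
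\[
(b_j-b_i)(b_{k'}-b_{i'}+p_k-p_i)=(b_k-b_i)(b_{j'}-b_{i'}+p_j-p_i)
\]
is an identity between polynomials in $b_1,\dots,b_n$. By unique factorization, the second factors equal $\alpha(b_k-b_i)$ and $\alpha(b_j-b_i)$ as polynomials, so $\alpha=\pm1$. The value $-1$ would give both $i'=j$ and $i'=k$. Hence $\alpha=1$, $i'=i$, and $\xi\in\Z$.

Now count the pairs with $\alpha_-b_i+\alpha_+b_j+\xi\in\cB$. If $\alpha_-\notin\{0,1\}$, there are at most two for each $j$, and symmetrically if $\alpha_+\notin\{0,1\}$. The remaining case is $\alpha_-=\alpha_+=1$. Then there are at most two for each $j$, except for at most one $j$ with $b_j+\xi\in\Z$. So at most $3n$ of the $n^2$ distances vanish. The $(3n+1)$th smallest distance is thus a positive continuous function on the compact set $\mathcal A\times\R/\Z$.
\end{proof}

We reduce $\mu$ so that distinct points of $\cB$ are at least $4\mu$ apart. Given $\beta<1/6$, choose $\eta\in(0,1/100)$ with $\beta(3/2+6\eta)<1/4-4\eta$. For small $\delta>0$ set
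\[
\ell=\delta^{3/2+6\eta},\qquad a=\delta^{1/4-4\eta},\qquad v=\delta^{3/4+\eta}.
\]
Then
\begin{equation}\label{eq:scales}
a\sqrt\ell=\delta^{1-\eta}=o(v),\qquad
v^{4/3}+\frac{a\ell}v+\frac{a\ell^2}{v^3}=o(\delta),\qquad a\ell^{-\beta}=o(1).
\end{equation}
Fix a nonzero smooth function $\chi\ge0$ supported in $[-1,1]$. Let $\cB_\delta$ be the set of $b\in\cB$ with $\sigma\le\delta b\le s_*-\sigma$, and define
\begin{equation}\label{eq:comb}
\Theta_b(s)=a\ell\,\chi\Bigl(\frac{s-\delta b}\ell\Bigr),\qquad
\Theta=\sum_{b\in\cB_\delta}\Theta_b,\qquad
\widetilde M=M+\Theta+\Upsilon .
\end{equation}
Here $\Upsilon$ is any smooth function vanishing at $0$ and $s_*$, with $\|\Upsilon\|_{C^3}\le\delta^2$. It will serve only to obtain transversality. By \eqref{eq:scales}, $\widetilde M'\to M'$ in $C^{0,\beta}$. All functions are extended smoothly a little beyond $s_*$, and a tilde marks the objects of the perturbed system.

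For a Jacobi field $\zeta$ along an unperturbed orbit we put
\[
s_\zeta(t)=\frac{s(t)}\delta+ds(\zeta(t)).
\]
This is the linear prediction, in units of $\delta$, of the level reached after the displacement $\delta\zeta$.

\begin{proposition}[Reference displacements]\label{prop:reference}
Let $\delta$ be small, and take a chain from Proposition~\ref{prop:chain} with $d=\delta^2$. There are uniformly bounded Jacobi fields $\zeta^*$, one on each leg, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item at each junction, $s_{\zeta^*}$ takes the same value $b\in\cB_\delta$ on the two adjacent legs;
\item $\operatorname{dist}(s_{\zeta^*}(t),\cB_\delta)\ge3\mu/4$ whenever $t\in[t_-+\tau_0,t_+-\tau_0]$ and $|s'(t)|\le v$.
\end{enumerate}
\end{proposition}

\begin{proof}
At each junction choose an index $i$, and let $b=\lfloor s/\delta\rfloor+b_i$, where $s$ is the final level of the incoming leg. Attach a dummy index to each of the two infinite ends. A combination $\zeta^*$ of $J_-$ and $J_+$, with coefficients at most $2$ in modulus, then satisfies (a). If a leg carries the indices $(i,j)$, then at a slow time
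\[
s_{\zeta^*}(\tau)=\alpha_-b_i+\alpha_+b_j+\xi,
\]
with $\xi$ independent of $(i,j)$. Call the pair blocked if one of these values is at distance less than $\mu$ from $\cB$. Each leg has at most $3n_0n$ blocked pairs.

Call $i$ poor for a leg if at least $n/2$ pairs $(i,j)$ are blocked. At most $6n_0<n/2$ indices are poor. If $i$ is not poor, we can therefore find $j$ such that $(i,j)$ is not blocked and $j$ is not poor for the next leg. Proceeding along the chain, we avoid all blocked pairs.

Let $t$ be as in (b), and let $\tau$ minimize $|s'|$ on the component of $\{|s'|\le v\}$ containing $t$. Then $s'(\tau)s''(\tau)=0$. By Lemma~\ref{lem:order}(b), $|t-\tau|\le Cv^{1/3}$ and $|s(t)-s(\tau)|\le Cv^{4/3}=o(\delta)$. Hence $s_{\zeta^*}(t)=s_{\zeta^*}(\tau)+o(1)$. Either $\tau$ is a slow time, or $s(\tau)$ is far from all teeth. In both cases (b) follows.
\end{proof}

\subsection{Passing through the teeth}
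In the next three lemmas, $o(\cdot)$ refers to $\delta\to0$. It is uniform with respect to the unperturbed orbit, to $\Upsilon$, and to all quantities that are assumed to be bounded.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $z(t)$ and $\tilde z(t)$ be an unperturbed and a perturbed solution on an interval of bounded length, with $|\tilde z-z|=O(\delta^{1-\eta})$. Let $\Theta_\circ$ be the sum of some of the teeth, and suppose that $\tilde s(t)\in\operatorname{supp}\Theta_\circ$ only when $|s'(t)|>v$. If $G$ is bounded in $C^1$, then
\[
\int\Theta_\circ'(\tilde s(t))\,G(t)\,dt=o(\delta).
\]
\end{lemma}

\begin{proof}
Since $s'=2D_\nu R\cdot V$, we have $\tilde s'=s'+o(v)$. Moreover $\tilde s''$ is bounded. Let $\mathcal T$ be the set of times with $\tilde s\in\operatorname{supp}\Theta_\circ$. We write $\Theta_\circ'(\tilde s)=(\Theta_\circ(\tilde s))'/\tilde s'$ and integrate by parts. The integral is then bounded by
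\[
Ca\ell\Bigl(\frac1v+\int_{\mathcal T}\frac{dt}{|s'|^2}\Bigr).
\]
For $v\le u\le c_0/2$, the set $\{u<|s'|\le2u\}$ consists of boundedly many intervals of length at most $Cu^{1/3}$. On each of them $\tilde s$ is monotone, meets at most $C(1+u^{4/3}/\delta)$ teeth, and spends a time at most $C\ell/u$ in each. Likewise, the set $\{|s'|>c_0/2\}$ contributes at most $C\ell/\delta$. Summing over dyadic $u$ gives
\[
\int_{\mathcal T}\frac{dt}{|s'|^2}\le C\ell\bigl(v^{-3}+v^{-5/3}\delta^{-1}\bigr)\le C\ell v^{-3},
\]
and we conclude by \eqref{eq:scales}.
\end{proof}

For $z\in\Sigma$, let $\Pi_z$ be the part of $\widetilde\Sigma$ near $z$ that lies in the hyperplane $z+X(z)^\perp$. The two energies differ by $o(\delta)$ and their gradients by $o(1)$. So $\Pi_z$ is a graph over $N_z$, and for bounded $\zeta\in N_z$ the point over $\delta\zeta$ is $z+\delta\zeta+o(\delta)$. We call $\zeta$ its \emph{coordinate}. A point of $\widetilde\Sigma$ at distance $O(\delta)$ from $z$ reaches $\Pi_z$ in a positive or negative time $O(\delta)$, depending continuously on the point. This changes it by a multiple of $X(z)$ plus $o(\delta)$.

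\begin{lemma}[Undisturbed flight]\label{lem:flight}
Let $\zeta$ be a bounded Jacobi field along $z:[0,T]\to\Sigma$, with $T$ bounded. Assume that $\operatorname{dist}(s_\zeta(t),\cB_\delta)\ge\mu/2$ whenever $|s'(t)|\le v$. Then the perturbed solution starting on $\Pi_{z(0)}$ with coordinate $\zeta(0)$ stays within $O(\delta)$ of $z$, and reaches $\Pi_{z(T)}$ with coordinate $\zeta(T)+o(1)$.
\end{lemma}

\begin{proof}
Let $\Phi(t)$ be the fundamental matrix of the linearized unperturbed system in $\R^4$, with $\Phi(0)$ the identity. Put $e=\tilde z-z$ and $G(t)=\Phi(t)^{-1}Y(\tilde z(t))$. Then
\begin{equation}\label{eq:duhamel}
\frac d{dt}\bigl(\Phi^{-1}e\bigr)=\Theta'(\tilde s)\,G+O(|e|^2+\delta^2).
\end{equation}
Fix a constant $\mu'$ much smaller than $\mu$. As long as $|\Phi^{-1}e-\delta\zeta(0)|\le\mu'\delta$, we have
\[
\tilde s/\delta=s_\zeta+O(\mu'+|s'|+\delta).
\]
The term $|s'|$ comes from the component of $\Phi(t)\zeta(0)$ along $X$. Thus no tooth is visited while $|s'|\le v$. Lemma~\ref{lem:cancel} and \eqref{eq:duhamel} improve the bound $\mu'\delta$ to $o(\delta)$. By continuity the improved bound holds on all of $[0,T]$.
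\end{proof}

\subsection{Turning inside a tooth}
Put $\varphi_\pm(\xi)=\int_\R\chi(\xi\pm r^2)\,dr$. These smooth functions are nonnegative, not identically zero, and tend to zero at both infinities. Hence each derivative $\varphi_\pm'$ takes both signs.

\begin{lemma}[The kick]\label{lem:kick}
Let $z(0)$ be a gate, let $b\in\cB_\delta$, and let $\zeta$ be a bounded Jacobi field with $|s_\zeta(0)-b|\le\mu$. Consider the perturbed solution starting on $\Pi_{z(-\tau_0)}$ with coordinate $\zeta(-\tau_0)$. There are real numbers $\xi$ and $k$, continuous in $\zeta$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s_\zeta(0)=b+\ell\xi/\delta+o(1)$;
\item if $\xi$ is bounded, then $k=\delta^{-\eta}\bigl(\sqrt{2/|s''(0)|}\,\varphi_\pm'(\xi)+o(1)\bigr)$, the sign being that of $s''(0)$;
\item if $k$ is bounded, the solution reaches $\Pi_{z(\tau_0)}$ with coordinate $\zeta(\tau_0)+k\,J(\tau_0)+o(1)$, where $J$ is the Jacobi field whose value at zero is the projection of $Y(z(0))$.
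\end{enumerate}
In all cases the solution stays within $O(\delta^{1-\eta})$ of $z$ on $[-\tau_0,\tau_0]$.
\end{lemma}

\begin{proof}
Keep the notation of \eqref{eq:duhamel}. Initially $\Phi^{-1}e=\delta\zeta(0)+\delta\lambda X(z(0))+o(\delta)$, with $\lambda$ bounded. Define
\begin{gather*}
k(t)=\frac1\delta\int_{-\tau_0}^t\Theta_b'(\tilde s)\,dt',\\
\mathcal E(t)=\Phi(t)^{-1}e(t)-\delta\bigl[\zeta(0)+\lambda X(z(0))+k(t)Y(z(0))\bigr].
\end{gather*}
We argue as long as $|\mathcal E|\le\mu'\delta$ and $|e|\le\mu'$. By \eqref{eq:gate}, $|\tilde s''|$ is bounded below. So the time spent in the tooth $b$ is $O(\sqrt\ell)$. Hence $k(t)=O(\delta^{-\eta})$ and $e=O(\delta^{1-\eta})$.

At $z(0)$ the form $ds$ vanishes on both $X$ and $Y$. For $t=O(v)$ it follows that
\begin{equation}\label{eq:nearturn}
\begin{aligned}
\tilde s(t)/\delta&=s_\zeta(0)+O\bigl(|\mathcal E|/\delta+v^2/\delta+v\delta^{-\eta}+\delta^{1-2\eta}\bigr)\\
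&=s_\zeta(0)+O(|\mathcal E|/\delta)+o(1).
\end{aligned}
\end{equation}
Therefore the teeth other than $b$ are visited only when $|s'|>v$. By Lemma~\ref{lem:cancel} they contribute $o(\delta)$ to the integral of \eqref{eq:duhamel}.

The tooth $b$ is visited only when $t^2=O(\delta^{1-\eta})$. At those times $G=Y(z(0))+O(\delta^{(1-\eta)/2})$. Its contribution is thus $\delta k(t)Y(z(0))+O(\delta^{3(1-\eta)/2})$. Altogether $\mathcal E=o(\delta)$, and by continuity this holds on the whole interval. With $k=k(\tau_0)$ we obtain (c).

The function $\tilde s$ has a unique critical time $t^*=O(\delta^{1-\eta})$. Define $\xi$ by $\tilde s(t^*)=\delta b+\ell\xi$. Then (a) is \eqref{eq:nearturn}. If $\xi$ is bounded, the tooth $b$ is visited only at times $t^*+\sqrt\ell\,r$ with $r$ bounded. There $\tilde s''=s''(0)+o(1)$, so that
\[
(\tilde s-\delta b)/\ell=\xi+\tfrac12s''(0)r^2+o(1).
\]
Substituting in the integral that defines $k$ gives (b).
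\end{proof}

\section{From the chain to a transverse connection}\label{sec:shadow}

\subsection{Carrying a path along the chain}
Take the chain and the fields $\zeta^*$ of Proposition~\ref{prop:reference}. By \eqref{eq:growth} there is $T_0$ such that $|u(t+T_0)|\ge3|u(t)|$ whenever both times belong to the same leg. Fix $r>0$ so small that a Jacobi field of length at most $2r$ at some time satisfies $|ds(\zeta)|\le\mu/4$ during the next $T_0+1$ units of time. Neither constant depends on $\delta$.

Let $\eps_\delta\to0$ be a common bound for the $o(1)$ errors that appear below. They come from Lemmas~\ref{lem:flight} and~\ref{lem:kick}, applied to data with fixed bounds. At time $t$ on a leg, let $\mathbf e=u(t)/|u(t)|$ and consider the rectangle
\[
\mathcal R(t)=\zeta^*(t)+[-r,r]\,\mathbf e+[-2\eps_\delta,2\eps_\delta]\,\mathbf e^\perp\subset N_{z(t)} .
\]
A path in $\Pi_{z(t)}$ \emph{spans} $\mathcal R(t)$ if its coordinate stays in the rectangle and joins the two short sides.

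\begin{lemma}\label{lem:span}
Let $\delta$ be small, let $t\in[t_-+\tau_0,t_+-\tau_0]$, and let a path span $\mathcal R(t)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t+T_0\le t_+-\tau_0$, the perturbed flow carries a subpath to a path spanning $\mathcal R(t+T_0)$.
\item Otherwise it carries a subpath to a path spanning the rectangle of the next leg at time $\tau_0$ after its start.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:reference}(b) and the choice of $r$, Lemma~\ref{lem:flight} applies to all points of the path up to time $\min\{t+T_0,t_+-\tau_0\}$.

In case (a), the linearized flow multiplies the length of $u$ by at least $3$. Since it preserves area, it multiplies the orthogonal component by at most $1/3$. The image path therefore has orthogonal coordinate at most $2\eps_\delta/3+\eps_\delta$ in modulus. Its ends have longitudinal coordinates of opposite signs and of modulus at least $3r-o(1)$. So it contains a spanning subpath.

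In case (b), flow to time $t_+-\tau_0$ and apply Lemma~\ref{lem:kick}, with the tooth $b$ of the junction. Along the path $|s_\zeta(t_+)-b|\le\mu$. By \eqref{eq:growth} and \eqref{eq:twist}, the values of $s_\zeta(t_+)-b$ at its two ends have opposite signs and modulus at least $cr$. By Lemma~\ref{lem:kick}(a), $\xi$ then runs through an interval that invades $\R$ as $\delta\to0$.

Fix $\xi_1,\xi_2$ with $\varphi_\pm'(\xi_1)<0<\varphi_\pm'(\xi_2)$. Take a subpath on which $\xi$ goes from $\xi_1$ to $\xi_2$ and stays between them. By Lemma~\ref{lem:kick}(b), $k$ goes from below $-c\delta^{-\eta}$ to above $c\delta^{-\eta}$. Take a further subpath on which $k$ goes from $-k_0$ to $k_0$ and stays between these values, where $k_0$ is a large constant.

On this subpath $s_\zeta(t_+)=b+o(1)$, by Lemma~\ref{lem:kick}(a). The error here does not depend on the width of the incoming rectangle. The outgoing vector $\zeta+kJ$ at the gate thus stays within $o(1)$ of the affine line $\{s_\zeta=b\}$, and sweeps a long portion of it. Up to an error $o(1)$, caused by the gap $\delta^2$, this line passes through the initial value of the next field $\zeta^*$, and its direction $K$ is that of the next field $u$. For large $k_0$, Lemma~\ref{lem:kick}(c) gives the required subpath.
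\end{proof}

No error accumulates from one step to the next. This is why the length of the chain is irrelevant.

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{Part \textup{(ii)}.} The primitive of $m_0$ belongs to $\cP$. Choose $M$ as in Proposition~\ref{prop:generic}, as close to it in $C^\infty$ as we wish, and define $\widetilde M$ by \eqref{eq:comb}.

The return maps near $\Gamma_x$ and $\Gamma_y$ converge in $C^1$ to the unperturbed ones as $\delta\to0$. Indeed, orbits near the modes cross the region $\sigma/2\le s\le s_*-\sigma/2$ with $s'\ne0$. There they solve \eqref{eq:rho}, and $\tilde\kappa\to\kappa$ uniformly. Outside that region the perturbation is $\Upsilon$. Consequently $\widetilde M\in\cP$. Moreover, a half-orbit that remains in a fixed small neighbourhood of a mode lies on its stable or unstable manifold.

Start from a path spanning $\mathcal R(t_0)$ on the first leg, and apply Lemma~\ref{lem:span} indefinitely. The subpaths are nested and compact. A common point gives a perturbed solution that follows the chain from $t_0$ on, at distance $o(1)$ and with a change of time of slope $1+O(\delta)$. Keep $\delta$ and the chain fixed, place the origin of time near the first gate, and let $t_0\to-\infty$. A limit of these solutions follows the entire chain. It therefore belongs to $W^u(\Gamma_x)\cap W^s(\Gamma_y)$.

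This holds for every admissible $\Upsilon$. The corresponding functions $\widetilde M$ fill a set with nonempty interior in $\cP$, so we can choose $\Upsilon$ in such a way that (G4) holds. The connection is then transverse. On $[0,s_*]$, the difference $\widetilde M'-m_0$ is the sum of $\Theta'$ and a smooth function that is small in $C^1$. We extend the latter with small $C^1$ norm and support in $[0,s_*+1]$, and obtain $m$.

\emph{Part \textup{(i)}.} Only the second inclusion needs a proof. A solution satisfying \eqref{eq:decay} approaches $\Gamma_x$ in the past, and $y\not\equiv0$ because $E>0$. Regard the equation for $y$ as a linear one. Its transfer matrices between consecutive zeros of $x$ converge to the monodromy matrix of the linearization at $\Gamma_x$ over half a period. If $\Gamma_x$ were not hyperbolic, this matrix would have spectral radius one, and hence norm arbitrarily close to one in a suitable basis. Then $(y,y')$ could not decay exponentially as $t\to-\infty$. The same argument applies to $\Gamma_y$. \qed

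\section{The Hill equation and the range of frequencies}\label{sec:hill}

\subsection{A criterion for hyperbolicity}
Let $\phi$ solve $\phi''+m(\phi^2)\phi=0$ with $\phi(0)=0$ and $\phi'(0)=\sqrt E$, and let $T$ be the first zero of $\phi'$. The simple modes are $x=\phi(t)$ and $y=\phi(\sqrt\nu\,t)/\sqrt\nu$. After a rescaling of time for the second one, their transverse linearizations are
\begin{equation}\label{eq:hill}
\psi''+\omega\,Q(t)\psi=0,\qquad Q=m(\phi^2),
\end{equation}
with $\omega=\nu$ for $\Gamma_x$ and $\omega=1/\nu$ for $\Gamma_y$. The function $Q$ is even about $0$ and about $T$. Hence the transfer matrices of \eqref{eq:hill} over $[0,T]$ and $[0,2T]$ have the form
\begin{equation}\label{eq:monodromy}
\mathsf A(\omega)=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
\begin{pmatrix}AD+BC&2BD\\2AC&AD+BC\end{pmatrix}.
\end{equation}
Since $(AD+BC)^2=1+4ABCD$, a mode is hyperbolic exactly when $ABCD>0$. If $0<\omega<1$, Sturm comparison with $\phi$ gives $B>0$ and $D>0$.

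\begin{lemma}\label{lem:hill}
For fixed positive $\omega\ne1$, the map $m\mapsto\mathsf A(\omega)\in SL_2(\R)$ is a submersion along smooth perturbations supported in $(0,s_*)$.
\end{lemma}

\begin{proof}
Replace $\phi$ by $\phi+\eps f$, with $f\in C_c^\infty(0,T)$, and define the new coefficient by requiring that this function solve the equation. The first variation of $Q$ is $-(f''+Qf)/\phi$. If the differential is not onto, a nonzero combination $W$ of products of two solutions of \eqref{eq:hill} is orthogonal to all these variations. Then $W/\phi$ solves \eqref{eq:hill} with parameter $1$, and in particular $W(0)=0$.

Products of solutions satisfy $W'''+\omega(4QW'+2Q'W)=0$. Our $W$ satisfies this equation for two different parameters. So $2QW'+Q'W=0$, and $W(0)=0$ gives $W\equiv0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
\emph{Part \textup{(i)}.} By Lemma~\ref{lem:hill}, after a small smooth perturbation of $m_0$ we have $CD\ne0$ both for $\omega=\nu$ and for $\omega=1/\nu$. Fix $\tau$ so large that
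\[
(A+\tau C)(B+\tau D)\,CD>0
\]
for both values. For small $d>0$, let $M_0(s_d)=E-d^2$, where $M_0$ is the primitive of $m_0$. Replace $m_0$ by the constant $d/(\tau\sqrt{s_*})$ on $[s_d,s_d+2d\tau\sqrt{s_*}]$.

The mode enters this interval with speed $d$ and decelerates at the rate $(1+o(1))d/\tau$. It stops at the midpoint after a time $\tau+o(1)$, during which $Q=O(d)$. As $d\to0$, the new matrix over a quarter period therefore tends to
\[
\begin{pmatrix}1&\tau\\0&1\end{pmatrix}\mathsf A(\omega).
\]
So both modes are hyperbolic for small $d$. They remain so when the two jumps of the coefficient are smoothed on very short intervals, since the first jump is crossed with nonzero speed and the second is not reached. The modification is bounded and is supported on an interval of length $O(d)$, hence it is small in $L^p$. Now apply Theorem~\ref{thm:main}(ii).

\emph{Part \textup{(ii)}.} For a compact interval $I\subset(1,\infty)$ and an integer $k$, let $\mathcal O(I,k)$ be the set of smooth $m\ge1$ such that, for each $\nu\in I$, one has $m\in\Tr(\nu,E)$ for some $E>k$. Transverse connections persist under $C^1$-small changes of the Poincar\'e maps, so this set is open. By Baire's theorem it is enough to prove that it is dense.

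Fix $\nu_1\in I$. By (i) and a rescaling of time, there are $m_1\ge1$, $E_1>0$ and a compact neighbourhood $I_1$ of $\nu_1$ such that $m_1\in\Tr(\nu,E_1)$ for $\nu\in I_1$. Given $m\ge1$ and $S>0$, use a fixed cutoff to define $m_\Lambda\ge1$, equal to $m$ on $[0,S]$ and to $m_1(s/\Lambda)$ for $s\ge S+1$.

Divide $R$ and $V$ by $\sqrt\Lambda$. The vector field of $m_\Lambda$ then coincides with that of $m_1$ outside $\{s\le(S+1)/\Lambda\}$, and its first derivatives inside this set are bounded uniformly in $\Lambda$. Orbits cross the set in a time $O(\Lambda^{-1/2})$. Hence the Poincar\'e maps between sections away from $R=0$ converge in $C^1$ as $\Lambda\to\infty$. For large $\Lambda$ we get $m_\Lambda\in\Tr(\nu,E)$ for all $\nu\in I_1$, with $E=\Lambda E_1+O(1)>k$.

Cover $I$ by finitely many such neighbourhoods and repeat the operation, each time beyond the levels already used. The result belongs to $\mathcal O(I,k)$ and equals $m$ on $[0,S]$. \qed

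\subsection{Proof of Theorem~\ref{thm:no}}
\emph{Part \textup{(i)}.} Here $Q$ is nondecreasing on $[0,T]$. Let $\omega=1/\nu$, and let $\psi$ solve \eqref{eq:hill} with $\psi(0)=1$ and $\psi'(0)=0$. Suppose that $\psi$ vanishes in $(0,T]$, and set it equal to zero after its first zero. Then $\psi$ is nonincreasing, so $f(t)=\psi(T-t)$ satisfies $f(0)=0$ and
\[
\int_0^Tf'^2=\omega\int_0^TQ\psi^2\le\omega\int_0^TQf^2 .
\]
But $\phi$ is a positive eigenfunction for the conditions $f(0)=f'(T)=0$, so the first eigenvalue of that problem is $1>\omega$. This is a contradiction. Hence $A>0$ and $C=-\omega\int_0^TQ\psi<0$. Thus $ABCD<0$. This inequality persists under uniformly small changes of $m_0$, and Theorem~\ref{thm:main}(i) applies.

\emph{Part \textup{(ii)}.} Let $1-1/\nu<E<1$, and let $m\in\cM$ be equal to $(1+s)^{-2}$ on a neighbourhood of $[0,s_*]$. Differentiation shows that Pokhozhaev's quantity
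\[
\mathcal I=(1+s)\,D_\nu V\cdot V+\frac{|D_\nu R|^2}{1+s}-(D_\nu R\cdot V)^2-E
\]
is conserved. Every orbit other than $\Gamma_x$ crosses $\{y=0\}$ transversally, infinitely often in both directions of time. The map $F$ from one crossing to the next acts on an open disc with coordinates $(x,x')$. The origin represents $\Gamma_y$, and the boundary represents $\Gamma_x$. The map preserves area and the function
\[
\mathcal I=(\nu-1+\nu x^2)\Bigl(E-\frac{x^2}{1+x^2}-x'^2\Bigr).
\]
The quadratic part of $\mathcal I$ at the origin is $(\nu E-\nu+1)x^2-(\nu-1)x'^2$, which is indefinite. Moreover $DF(0)$ is not plus or minus the identity, because $BD\ne0$ in \eqref{eq:monodromy}. Hence $\Gamma_y$ is hyperbolic.

The level set $\{\mathcal I=c\}$ is given by
\[
x'^2=\frac{(E-(1-E)x^2)(\nu-1+\nu x^2)-c}{(1+x^2)(\nu-1+\nu x^2)} .
\]
For $0<c<(\nu-1)E$ it is a regular closed curve around the origin. For $c=(\nu-1)E$ it is a figure eight. The map $F^2$ commutes with the Hamiltonian flow of $\mathcal I$, and on a loop of the figure eight it is a shift by a time $t_1\ne0$. On the nearby closed curves its rotation number is therefore $t_1+o(1)$ divided by a period that tends to infinity. So the rotation number is not constant.

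By Moser's twist theorem \cite{Mo}, for all coefficients in a $C^\infty_{\rm loc}$ neighbourhood of $m$ the map $F^2$ has an invariant curve separating the origin from the boundary. None of these coefficients belongs to $\Het(\nu,E)$.

It remains to choose $E$. As $E\uparrow1$ we have $T\to\infty$, and $\phi$ converges locally uniformly to the solution of $\phi'=(1+\phi^2)^{-1/2}$, for which $Q(t)\sim1/(4t^2)$. Since $\nu>1$, the limit equation \eqref{eq:hill} with $\omega=\nu$ is oscillatory, by comparison with Euler's equation. The Pr\"ufer angle at time $T$ thus tends to infinity, and we can choose $E$ so that $B=0$ for $\omega=\nu$. Then $AD=1$, and Lemma~\ref{lem:hill} gives arbitrarily small smooth perturbations with $BC>0$. For them both modes are hyperbolic, and this is an open condition. \qed

\section{Forced blow-up for every geometric spectrum}\label{sec:road}

Let $\lambda>1$. Let $\mathsf L$ be a nonnegative self-adjoint operator on a Hilbert space, with an orthonormal sequence $(e_k)_{k\ge0}$ such that $\mathsf Le_k=\lambda^{2k}e_k$. Let $\mathfrak G_{r,\varsigma}$ be the Gevrey space of all sums $\sum_kz_ke_k$ with $\sum_kz_k^2\exp(r\lambda^{k/\varsigma})<\infty$.

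\begin{corollary}\label{cor:blowup}
There is one smooth coefficient $m\ge1$ with the following property. For every $\lambda>1$ and every $\mathsf L$ as above, there are a finite time $T_\infty$, a forcing term $f$ belonging to $C^0([0,\infty);\mathfrak G_{r,\varsigma})$ for all $r>0$ and $\varsigma>1$, and a solution of
\[
u''+m(\|\mathsf L^{1/2}u\|^2)\,\mathsf Lu=f
\]
on $[0,T_\infty)$, of class $C^2$ with values in all these spaces, such that
\[
\limsup_{t\uparrow T_\infty}\bigl(\|\mathsf L^\alpha u'(t)\|^2+\|\mathsf L^{\alpha+1/2}u(t)\|^2\bigr)=\infty
\qquad\text{for every }\alpha>0.
\]
\end{corollary}

\begin{proof}
By \cite[Theorem~2.3]{GGroad}, applied in the closed span of the $e_k$, this conclusion holds whenever $m$ is of class $C^1$, $\inf m>0$, and \eqref{eq:system} with $\nu=\lambda^2$ has a nonzero solution satisfying \eqref{eq:decay}. Take $m$ from Theorem~\ref{thm:all}(ii).
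\end{proof}

The value $\lambda=2$ covers the string on $(0,\pi)$ with fixed ends, and the string on the circle, through the modes of frequency $2^k$. So the periodic realization suggested in \cite{GGbill} follows from the theorem of \cite{GGroad} as it stands.

\section{Scope of the argument}\label{sec:scope}

Apart from the hyperbolicity of the two modes, the proof of Theorem~\ref{thm:main} assumes nothing about the unperturbed dynamics. Its global input is Poincar\'e recurrence. The special form of \eqref{eq:system} enters through its symmetries, through Lemma~\ref{lem:order}, and through the separation of crossings in Section~\ref{sec:generic}. The other tools are Sard's theorem, the local theory of hyperbolic periodic orbits, and Moser's theorem.

The construction gives no explicit bound for $\delta$, and the coefficients it produces are not monotone. The exponent $1/6$ comes from the cancellation estimate in Lemma~\ref{lem:cancel}, and we do not claim that it is optimal. Theorem~\ref{thm:no}(ii) shows that some restriction on the topology is necessary, but the exact threshold remains undetermined. Corollary~\ref{cor:blowup} relies on \cite{GGroad} and retains the forcing term.

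\end{document}
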